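\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,xcolor,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defterm}[1]{{\color{darkred}\emph{#1}}}

\begin{document}

\title[The Stirling recurrence and a Hecke action on ordered set partitions]
{The Stirling recurrence and a Hecke action on ordered set partitions}
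\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang--Rhoades--Scrimshaw that their Hall--Littlewood quotient of $\QQ(q)[x_1,\dots,x_n]$ is the graded ring attached to a $q$-deformed locus of ordered set partitions. The dimension bound at the heart of the theorem is read off from the identity $\prod_{j=1}^n (x_i-x_j)=0$ and the Stirling recurrence. No Gr\"obner bases, Demazure characters, or straightening algorithms are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

In this paper we give a short, self-contained proof of the main theorem of Huang--Rhoades--Scrimshaw~\cite[Thm.~2.4]{HRSc}. Their theorem concerns a graded ring $R_{n,k}^{(q)}$ which deforms the ring $R_{n,k}$ that Haglund--Rhoades--Shimozono~\cite{HRS} attached to the Delta Conjecture~\cite{HRW}. It says that $R_{n,k}^{(q)}$ is obtained from an explicit finite set of points by the method of Garsia--Procesi~\cite{GP}.

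The points are indexed by the set $\OP_{n,k}$ of \defterm{ordered set partitions} $(B_1\mid\cdots\mid B_k)$ of $[n]:=\{1,\dots,n\}$ into $k$ nonempty blocks. To build an element of $\OP_{n+1,k}$, choose which of the $k$ blocks contains $n+1$, and then whether $n+1$ is alone there. This gives the \defterm{Stirling recurrence}
\begin{equation}
\label{stirling}
|\OP_{n+1,k}| = k\cdot\bigl(|\OP_{n,k}|+|\OP_{n,k-1}|\bigr),
\end{equation}
where $|\OP_{0,0}|=1$, and $\OP_{n,k}$ is empty if $k>n$ or $k=0<n$.

The difficult half of the theorem is the bound $\dim R_{n,k}^{(q)}\leq|\OP_{n,k}|$. The earlier proofs of this bound, or of its $q=1$ and $q=0$ versions, find a set of monomials spanning the quotient and then count it.
\begin{itemize}
\item The argument of~\cite{HRSc} imports two results of~\cite{HRS}: an identity placing certain Demazure characters in the ideal, and an enumeration of the monomials not divisible by their leading terms. Rhoades--Wilson~\cite{RW} made the enumeration more direct using coinversion codes, but still use the Demazure characters.
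\item Huang--Rhoades~\cite{HR} use a straightening argument for generalized Garsia--Stanton monomials.
\item Griffin~\cite{Griffin} avoids Gr\"obner bases by placing $R_{n,k}$ in a larger family $R_{n,\lambda,s}$ and straightening into a basis of staircase monomials.
\end{itemize}
We show instead that the numbers $\dim R_{n,k}$ obey~\eqref{stirling} as an inequality (Lemma~\ref{recurrence-lemma}). The induction runs over the rings $R_{n,k}$ alone, takes one polynomial identity as input, and leaves nothing to be counted. The bound then passes from $q=1$ to generic $q$ because specializing a matrix cannot raise its rank.

Each of the two steps in Lemma~\ref{recurrence-lemma} has a precedent. Filtering by powers of the last variable goes back to Tanisaki~\cite{Tanisaki} and Garsia--Procesi~\cite{GP}, and Griffin's approach descends from theirs. Multiplying by an elementary symmetric polynomial gives the first map in the exact sequence of~\cite[Lem.~6.9]{HRS}, whose exactness is deduced there from dimensions computed beforehand. Our contribution is the observation that the two steps together reproduce~\eqref{stirling}, and so supply those dimensions with no preparation. The easy half of the theorem (Lemma~\ref{containment-lemma}) is proved by the generating function argument of~\cite{HRS,HRSc}, which we include in full.

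\section{Results}
\label{Results}

Let $F=\QQ(q)$, where $q$ is an indeterminate, and write $\xx_n=(x_1,\dots,x_n)$. The elementary symmetric polynomial $e_d(\xx_n)$ equals $1$ for $d=0$, and is taken to be $0$ for $d<0$ or $d>n$. The one-row \defterm{Hall--Littlewood polynomials} $P_d$ are given by~\cite[Ch.~III, \S2]{Macdonald}
\begin{equation}
\label{generating-function}
1+(1-q)\sum_{d\geq1}P_d(\xx_i;q)\,t^d=\prod_{j=1}^i\frac{1-qx_jt}{1-x_jt}.
\end{equation}

\begin{defn}[\cite{HRSc}]
For $1\leq k\leq n$, set $R_{n,k}^{(q)}:=F[\xx_n]/I_{n,k}^{(q)}$, where
\[
I_{n,k}^{(q)}:=\langle P_k(\xx_1;q),\dots,P_k(\xx_n;q),\ e_{n-k+1}(\xx_n),\dots,e_n(\xx_n)\rangle .
\]
\end{defn}

Next we review the \defterm{point-orbit method}. For a finite set $Y\subseteq F^n$, let $\II(Y)\subseteq F[\xx_n]$ be its vanishing ideal, and let $\TT(Y)$ be the ideal generated by the top degree components of the nonzero elements of $\II(Y)$. The degree $d$ piece of $\TT(Y)$ consists of the degree $d$ components of those $f\in\II(Y)$ with $\deg f\leq d$. Hence $F[\xx_n]/\TT(Y)$ is the associated graded space of $F[\xx_n]/\II(Y)$ for the filtration by degree. By interpolation, $F[\xx_n]/\II(Y)$ is the space $F^Y$ of all functions on $Y$, so
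\begin{equation}
\label{point-count}
\dim F[\xx_n]/\TT(Y)=|Y|.
\end{equation}

\begin{defn}[\cite{HRSc}]
\label{locus-definition}
Fix distinct $\alpha_1,\dots,\alpha_k\in\QQ$. For $\sigma=(B_1\mid\cdots\mid B_k)\in\OP_{n,k}$, let $\varphi(\sigma)\in F^n$ be the point whose coordinates in the positions $B_r$, read from left to right, are $\alpha_r,q\alpha_r,q^2\alpha_r,\dots$. Set $Y_{n,k}^{(q)}:=\varphi(\OP_{n,k})$.
\end{defn}

For example, $\varphi(36\mid125\mid4)=(\alpha_2,\,q\alpha_2,\,\alpha_1,\,\alpha_3,\,q^2\alpha_2,\,q\alpha_1)$. Putting $q=1$ in $\varphi(\sigma)$ reveals the block of each letter, so $\varphi$ is injective and $|Y_{n,k}^{(q)}|=|\OP_{n,k}|$.

In~\cite{HRSc} the locus is described by conditions on a point: its coordinates are distinct and of the form $q^j\alpha_r$ with $j\geq0$, every $\alpha_r$ occurs, and each $q^j\alpha_r$ with $j>0$ has $q^{j-1}\alpha_r$ somewhere to its left. This description tacitly takes the $\alpha_r$ to be nonzero. The elements $q^j\alpha_r$ are then all different, and the conditions say exactly that the point is some $\varphi(\sigma)$. With Definition~\ref{locus-definition}, one of the $\alpha_r$ may also be zero.

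\begin{theorem}[{\cite[Thm.~2.4]{HRSc}}]
\label{main-theorem}
For all $1\leq k\leq n$ we have $\TT(Y_{n,k}^{(q)})=I_{n,k}^{(q)}$. In particular, $R_{n,k}^{(q)}=F[\xx_n]/\TT(Y_{n,k}^{(q)})$ has dimension $|\OP_{n,k}|$.
\end{theorem}

The proof is given in Section~\ref{Proofs}, and it uses neither of the two corollaries below.

The first corollary recovers the Hecke action. The \defterm{Hecke algebra} $H_n(q)$ is the $F$-algebra with generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i+1)(T_i-q)=0$. It is semisimple (see~\cite{GeckPfeiffer}). Writing $s_i$ for the exchange of $i$ and $i+1$, its standard degree-preserving action on $F[\xx_n]$ is
\begin{equation}
\label{hecke-action}
T_i.f=\frac{(1-q)x_{i+1}}{x_i-x_{i+1}}\,f+\frac{qx_i-x_{i+1}}{x_i-x_{i+1}}\,(s_i.f).
\end{equation}
It also acts on the vector space $F[\OP_{n,k}]$: the element $T_i.\sigma$ equals $q\sigma$, $s_i\sigma$, or $q\,s_i\sigma+(q-1)\sigma$ according as the block of $i+1$ is equal to, right of, or left of the block of $i$.

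\begin{corollary}[{\cite[Prop.~2.2, Cor.~2.7]{HRSc}}]
\label{hecke-corollary}
The ideal $I_{n,k}^{(q)}$ is $H_n(q)$-stable, and $R_{n,k}^{(q)}\cong F[\OP_{n,k}]$ as ungraded $H_n(q)$-modules.
\end{corollary}

\begin{proof}
Take the $\alpha_r$ nonzero, let $Y=Y_{n,k}^{(q)}$, and evaluate~\eqref{hecke-action} at $y=\varphi(\sigma)$, whose coordinates are distinct. If $i$ and $i+1$ share a block, then $y_{i+1}=qy_i$ and $(T_i.f)(y)=qf(y)$. Otherwise $s_iy=\varphi(s_i\sigma)\in Y$, and $(T_i.f)(y)$ is a combination of $f(y)$ and $f(s_iy)$ in which the second coefficient is nonzero. So $\II(Y)$ is stable. Since $T_i$ preserves degree, $\TT(Y)=I_{n,k}^{(q)}$ is stable too, and semisimplicity gives $R_{n,k}^{(q)}\cong F^Y$.

The indicator functions $v_\sigma$ of the points $\varphi(\sigma)$ form a basis of $F^Y$ with
\[
T_i.v_\sigma=qv_\sigma\ \text{ if } s_i\sigma=\sigma,
\qquad
T_i.v_\sigma\in F^{\times}v_{s_i\sigma}+Fv_\sigma\ \text{ otherwise.}
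\]
The natural basis of $F[\OP_{n,k}]$ has the same property, and this property determines the module. Indeed, the $v_\sigma$ with given block sizes $\mu=(\mu_1,\dots,\mu_k)$ span a direct summand $V_\mu$, and any one of them generates it. Choosing $\sigma$ to have consecutive intervals as its blocks, we see that $V_\mu$ is a quotient of the module induced from the character $T_i\mapsto q$ of the parabolic subalgebra of type $\mu$. Both have dimension $n!/(\mu_1!\cdots\mu_k!)$, so they are isomorphic.
\end{proof}

The stability of $\TT(Y_{n,k}^{(q)})$ is also a case of a more general result of K.~Meyer, reported without proof in~\cite{HRSc}.

The second corollary is a basis which comes out of our induction. Let $\BBB_{0,0}:=\{1\}$, let $\BBB_{n,k}:=\varnothing$ if $k>n$ or $k=0<n$, and for $1\leq k\leq n+1$ let
\[
\BBB_{n+1,k}:=\bigl\{x_{n+1}^a\, b \,:\, 0\leq a<k,\ \ b\in\BBB_{n,k}\cup e_{n-k+1}(\xx_n)\cdot\BBB_{n,k-1}\bigr\}.
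\]
For example, $\BBB_{3,2}=\{1,\ x_2,\ x_1+x_2,\ x_3,\ x_2x_3,\ (x_1+x_2)x_3\}$.

\begin{corollary}
\label{basis-corollary}
For $1\leq k\leq n$, the set $\BBB_{n,k}$ descends to a basis of both $R_{n,k}^{(q)}$ and its $q=1$ version $R_{n,k}$. In particular, these two rings have the same Hilbert series.
\end{corollary}

The Gr\"obner basis and the Schur expansion in~\cite[Cor.~2.5, Cor.~2.6]{HRSc} are obtained there by combining Theorem~\ref{main-theorem} with further results of~\cite{HRS}. We do not reprove them.

\section{Proofs}
\label{Proofs}

We begin at $q=1$. For all integers $n,k\geq0$, define
\[
R_{n,k}:=\QQ[\xx_n]/I_{n,k},\qquad
I_{n,k}:=\langle x_1^k,\dots,x_n^k\rangle+\langle e_d(\xx_n)\,:\,d>n-k\rangle .
\]
Thus $R_{0,0}=\QQ$. If $k>n$ or $k=0<n$, then $1$ is among the generators and $R_{n,k}=0$.

\begin{lemma}
\label{recurrence-lemma}
For $1\leq k\leq n+1$ we have
\[
\dim R_{n+1,k}\leq k\cdot\bigl(\dim R_{n,k}+\dim R_{n,k-1}\bigr).
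\]
Consequently, $\dim R_{n,k}\leq|\OP_{n,k}|$ for all $n,k\geq0$.
\end{lemma}

\begin{proof}
Setting $x_{n+1}=0$ in $R_{n+1,k}$ gives the ring
\[
A=\QQ[\xx_n]\big/\bigl(\langle x_1^k,\dots,x_n^k\rangle+\langle e_d(\xx_n)\,:\,d>n-k+1\rangle\bigr).
\]
Since $x_{n+1}^k=0$, the powers of $x_{n+1}$ filter $R_{n+1,k}$ with $k$ layers $\langle x_{n+1}^a\rangle/\langle x_{n+1}^{a+1}\rangle$, each a quotient of $A$. So $\dim R_{n+1,k}\leq k\cdot\dim A$.

Put $e:=e_{n-k+1}(\xx_n)$, so that $A/eA=R_{n,k}$. For each $i\in[n]$ we have, in $A$,
\begin{equation}
\label{key-identity}
0=\prod_{j=1}^n(x_i-x_j)=\sum_{d=0}^n(-1)^d\,e_d(\xx_n)\,x_i^{n-d}=\pm\, e\,x_i^{k-1},
\end{equation}
because $e_d(\xx_n)=0$ for $d>n-k+1$ and $x_i^{n-d}=0$ for $d<n-k+1$. Therefore $eA$ is a quotient of $A/\langle x_1^{k-1},\dots,x_n^{k-1}\rangle=R_{n,k-1}$, and $\dim A\leq\dim R_{n,k}+\dim R_{n,k-1}$.

The last assertion follows from~\eqref{stirling} by induction on $n$.
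\end{proof}

For example, to bound $\dim R_{3,2}$ we take $A=\QQ[x_1,x_2]/\langle x_1^2,x_2^2,x_1x_2\rangle$ and $e=x_1+x_2$. Here $A/eA=R_{2,2}$ has dimension $2$ and $eA\cong R_{2,1}$ has dimension $1$, giving $\dim R_{3,2}\leq2\cdot(2+1)=6$.

\begin{lemma}
\label{specialization-lemma}
For $1\leq k\leq n$ we have $\dim_F R_{n,k}^{(q)}\leq\dim_\QQ R_{n,k}$.
\end{lemma}

\begin{proof}
The $j$th factor in~\eqref{generating-function} is $1+(1-q)(x_jt+x_j^2t^2+\cdots)$. So $P_k(\xx_i;q)$ is homogeneous of degree $k$, has coefficients in $\ZZ[q]$, and becomes $x_1^k+\cdots+x_i^k$ at $q=1$. Hence the generators of $I_{n,k}^{(q)}$ specialize to generators of $I_{n,k}$.

The degree $d$ piece of $I_{n,k}^{(q)}$ is the column space of a matrix $M_d(q)$ over $\ZZ[q]$, whose columns list the coefficients of the degree $d$ monomial multiples of the generators. The degree $d$ piece of $I_{n,k}$ is the column space of $M_d(1)$. A minor which is nonzero at $q=1$ is nonzero in $F$, so $\operatorname{rank}M_d(q)\geq\operatorname{rank}M_d(1)$ for every $d$.
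\end{proof}

\begin{lemma}
\label{containment-lemma}
For $1\leq k\leq n$ we have $I_{n,k}^{(q)}\subseteq\TT(Y_{n,k}^{(q)})$.
\end{lemma}

\begin{proof}
Let $u(t):=\prod_{r=1}^k(1-\alpha_rt)$ and consider the power series in $t$
\[
E(t):=\frac{1}{u(t)}\prod_{j=1}^n(1-x_jt),
\qquad
G_i(t):=u(t)\prod_{j=1}^i\frac{1-qx_jt}{1-x_jt}\quad(i\in[n]).
\]
Evaluate them at a point $\varphi(B_1\mid\cdots\mid B_k)$. Every $\alpha_r$ is a coordinate, so $E(t)$ becomes a polynomial of degree at most $n-k$. The product in $G_i(t)$ telescopes along each block, so $G_i(t)$ becomes $\prod_{r=1}^k(1-q^{|B_r\cap[i]|}\alpha_rt)$. Its $t^k$ coefficient is $(-1)^kq^i\alpha_1\cdots\alpha_k$, whichever point was chosen. Thus $\II(Y_{n,k}^{(q)})$ contains the polynomials
\[
[t^d]\,E(t)\quad(n-k<d\leq n)
\qquad\text{and}\qquad
[t^k]\,G_i(t)-(-1)^kq^i\alpha_1\cdots\alpha_k\quad(i\in[n]).
\]
Their top degree components are $(-1)^de_d(\xx_n)$ and, by~\eqref{generating-function}, $(1-q)P_k(\xx_i;q)$.
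\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Applying~\eqref{point-count} and Lemmas~\ref{containment-lemma}, \ref{specialization-lemma}, and~\ref{recurrence-lemma} in turn,
\begin{equation}
\label{chain}
|\OP_{n,k}|=\dim F[\xx_n]/\TT(Y_{n,k}^{(q)})\leq\dim R_{n,k}^{(q)}\leq\dim R_{n,k}\leq|\OP_{n,k}|.
\end{equation}
Equality holds throughout, so the containment in Lemma~\ref{containment-lemma} is an equality.
\end{proof}

Note that~\eqref{chain} also proves the formula $\dim R_{n,k}=|\OP_{n,k}|$ of~\cite{HRS}.

\begin{proof}[Proof of Corollary~\ref{basis-corollary}]
In the proof of Lemma~\ref{recurrence-lemma}, if $\BBB_{n,k}$ spans $R_{n,k}$ and $\BBB_{n,k-1}$ spans $R_{n,k-1}$, then $\BBB_{n,k}\cup e\cdot\BBB_{n,k-1}$ spans $A$, and so $\BBB_{n+1,k}$ spans $R_{n+1,k}$. By induction, $\BBB_{n,k}$ always spans $R_{n,k}$.

The elements of $\BBB_{n,k}$ are homogeneous. Adjoin those of degree $d$ to $M_d(q)$ as extra columns. The resulting matrix has full row rank at $q=1$, hence also over $F$, so $\BBB_{n,k}$ spans $R_{n,k}^{(q)}$. Finally, $|\BBB_{n,k}|\leq|\OP_{n,k}|$ by~\eqref{stirling}, and both rings have dimension $|\OP_{n,k}|$ by~\eqref{chain}.
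\end{proof}

\end{document}
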